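\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\MM}{{\rm M}}
\newcommand{\tM}{\widetilde{\rm M}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\sR}{\mathsf R}
\newcommand{\vH}{v_{\mathcal H}}
\newcommand{\Sr}{S^{\rm ren}}
\newcommand{\jX}{\langle X\rangle}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\WF}{WF}
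\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\CAR}{CAR}

\begin{document}

\title[The generalized second law on Kerr spacetime]{The generalized second law and quantum focusing for massless fermions on Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the generalized second law for the Weyl field on every subextreme rotating Kerr black hole, to first order in Newton's constant and for arbitrary cross sections of the event horizon. The exterior entropy is a von Neumann entropy renormalized by local covariant counterterms. No reference state enters its definition. The law holds for all Hadamard states, quasi-free or not, which satisfy a weak growth bound near the horizon, and in particular for the Unruh state. For all Hadamard states, with no growth bound, we prove the quantum null energy condition on the horizon.
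\end{abstract}

\maketitle

\section{Introduction}
A black hole which emits Hawking radiation \cite{Haw} can lose area, so the classical area theorem does not survive quantization. It is meant to be replaced by Bekenstein's generalized second law \cite{Be}: the quantity
\[
S_{\rm gen}=\frac{{\rm Area}}{4G}+S_{\rm out}
\]
never decreases, where $S_{\rm out}$ is the entropy of the quantum fields outside a cross section of the horizon. The first state in which one would like to know this is the Unruh state. Its Hadamard property was proved on the Schwarzschild spacetime in \cite{DMP}. For massless fermions it was proved on slowly rotating Kerr spacetimes by G\'erard, H\"afner and Wrochna \cite{GHW}, and in the whole subextreme range by H\"afner and Klein \cite{HK1}; see \cite{HK2} for bosonic fields. One of the aims stated in \cite{GHW} is to describe the thermodynamics of this state.

The generalized second law has been derived in the physics literature for quasi-stationary processes \cite{ZT,FP}. Sorkin related it to the monotonicity of relative entropy \cite{Sor}. Building on this, Wall \cite{Wa} gave an argument for rapidly changing fields and arbitrary cross sections of a Killing horizon. A local strengthening, the quantum focusing conjecture, was proposed in \cite{BFLW}. On a Killing horizon it reduces to the quantum null energy condition, which was derived for free fields in \cite{BFKLW,ML}. The rigorous results concern relative entropies: Ceyhan and Faulkner \cite{CF} proved their convexity for half-sided modular inclusions, see also \cite{HL}, and coherent states on black hole spacetimes are treated in \cite{HI,KPV}. Entropies defined from a reference state through crossed products are used in \cite{FS}, and a version of the law at null infinity is studied in \cite{RV}.

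Three things separate these results from a theorem on Kerr spacetime. First, $S_{\rm out}$ is infinite. Wall assumes that it can be renormalized suitably. Subtracting the entropy of a reference state does not settle this, because one then has to know how the subtracted term depends on the cross section. Local counterterms are expected to suffice \cite{BKLS,SU,So}, but the rigorous results on fermionic entanglement entropy known to us, such as \cite{LX,FLS}, do not provide them. Second, the reference state has to be thermal for the horizon Killing field. This field is spacelike in part of the Kerr exterior, and there a thermal state cannot be Hadamard \cite{PSV}, see also \cite{KW,CDNOW}. Third, a radiating black hole stays out of equilibrium for all time, so that the relative entropies in Wall's argument need not be finite.

In this paper we overcome these difficulties for the Weyl field. We define a renormalized entropy of bounded regions in any Hadamard state. We then prove the quantum null energy condition and the generalized second law for this entropy on the Kerr horizon, see Theorem \ref{main}. The cancellation between area and entropy is the one found by Wall, and the convexity comes from \cite{CF}. There are two new ingredients. One is the covariant renormalization, which we obtain from a conserved entropy current. The other is a unitary transformation, localized away from the horizon, which moves the near-horizon part of the state into an auxiliary spacetime with compact exterior. It leaves the entropy unchanged, and in the auxiliary spacetime all relative entropies are finite.

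As in \cite{Wa}, the field propagates on the fixed Kerr metric, and the change of area is that given by the linearized Raychaudhuri equation. We do not solve the semiclassical Einstein equation, and we do not treat bosons or interacting fields.

Sections \ref{sec2} and \ref{sec3} collect what we need about the Weyl field and the Kerr spacetime. The renormalized entropy is defined in Section \ref{sec4}. The main theorem is stated in Section \ref{sec5} and proved in Section \ref{sec6}. Section \ref{sec7} contains the proof of the short distance expansion used in Section \ref{sec4}.

\section{The Weyl field}\label{sec2}
\subsection{Notation}\label{ssnot}
Spacetimes are four-dimensional, globally hyperbolic and spin. They may be disconnected. We put $\hbar=1$. We write $\mathbb D$ for the Weyl operator, $\mathbb G$ for its causal propagator and $\hh$ for the Hilbert space of $L^2$ solutions \cite{GHW}. Cauchy data identify $\hh$ with $L^2(\Sigma)$ for every smooth spacelike Cauchy surface $\Sigma$.

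A \emph{slice} is a compact smooth spacelike acausal hypersurface $A$, possibly with boundary. It is contained in such a Cauchy surface $\Sigma$ \cite{BS}. Let $D(A)$ be the interior of its domain of dependence. The subspace $\hh(A)=L^2(A)\subset\hh$ depends only on $D(A)$. We write $P_A$ for the projection onto it and $C_A$ for the compression of an operator $C$ to it. Similarly, $C_p$ is the compression to the range of a projection $p$.

Let $e$ be a unit spacelike normal field along $\p A$ which points to the side of $A$. We may always assume that $\Sigma$ contains the collar $\{\exp(xe):|x|\le x_0\}$. Indeed, in Gaussian coordinates $(t,x,z)$ for $\p A\subset\Sigma$, the collar is a graph $t=xb(x,z)$ with $|b(0,z)|<1$. If $\chi(x)$ is a cutoff near $0$ with small support and with $|x\chi'|$ small, the graphs $t=\lambda\chi xb$, $0\le\lambda\le1$, are spacelike. This deformation changes neither $\p A$ nor $D(A)$.

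\subsection{Hadamard states}
By a state we mean an even state $\omega$ on $\CAR(\hh)$. Its \emph{covariance} is the operator $0\le C\le1$ defined by $\omega(a^*(\phi')a(\phi))=\langle\phi,C\phi'\rangle$. The gauge invariant quasi-free state with covariance $C$ is denoted by $\omega_C$. Products of states are graded tensor products.

Let $\cN^\pm$ be the positive and negative frequency components of the null cone. Put $\Lambda^-(v,v')=\langle\mathbb Gv,C\mathbb Gv'\rangle$, and define $\Lambda^+$ in the same way with $1-C$. We call $\omega$ and $C$ \emph{Hadamard} if
\begin{equation}\label{had}
\WF(\Lambda^\pm)'\subset\cN^\pm\times\cN^\pm .
\end{equation}
We use the following standard facts.
\begin{itemize}
\item[(H1)] The difference of two Hadamard covariances has a smooth kernel.
\item[(H2)] For every $n$, the kernel of a Hadamard covariance on $\Sigma$, near but off the diagonal, equals $\mathsf a\sigma^{-2}+\mathsf b\sigma^{-1}+\mathsf c\log\sigma$ up to a $C^n$ function \cite{SV}. Here $\sigma$ is the squared geodesic distance. The smooth coefficients are obtained by applying the Dirac operator to the Hadamard series, and $\mathsf a$ vanishes on the diagonal.
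\item[(H3)] If $\WF(C^{1/2}\phi)\subset\cN^-$ and $\WF((1-C)^{1/2}\phi)\subset\cN^+$ for all $\phi\in\hh$, then $C$ is Hadamard \cite[Theorem 4.3]{GHW}.
\item[(H4)] A Hadamard state has a smooth, locally covariant renormalized stress tensor $T_{\mu\nu}$ \cite{DHP}. Let $V$ be an affine parameter on a null geodesic. Let $\psi$ be the contraction of a solution $\phi$ with the parallel spinor associated with $\p_V$, so that $|\psi|^2$ is the corresponding component of the current. If $C-C'=\sum c_{jk}|\phi_j\rangle\langle\phi_k|$, then
\begin{equation}\label{stress}
T_{VV}-T'_{VV}=\sum c_{jk}\,\tfrac i2\big(\bar\psi_k\,\p_V\psi_j-\p_V\bar\psi_k\,\psi_j\big).
\end{equation}
\end{itemize}

\subsection{Relative entropy}
For a closed subspace $\kk\subset\hh$, let $S(\omega\|\omega')_\kk$ be the relative entropy on $\CAR(\kk)$. An \emph{exhaustion} of $\kk$ is a sequence of finite rank projections $p_n$ in $\kk$ which converges strongly to the identity of $\kk$. Relative entropy is increasing in $\kk$ and lower semicontinuous, and it is the limit of $S(\omega\|\omega')_{p_n}$ along every exhaustion \cite[Chapter 5]{OP}.

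Let $h(c)=-c\log c-(1-c)\log(1-c)$. For $p$ of finite rank, the logarithm of the density matrix of $\omega_C$ is quadratic in the fields. The von Neumann entropy of a state with covariance $C$ is therefore
\begin{equation}\label{fd1}
S(\omega)_p=\Tr h(C_p)-S(\omega\|\omega_C)_p .
\end{equation}

\begin{lemma}\label{trace}
Let $0\le C,C'\le1$, and suppose that $w=C'-C$ is compact with rapidly decreasing eigenvalues $w_j$. Then $h(C')-h(C)$ is trace class, and its trace is the limit of $\Tr(h(C'_{p_n})-h(C_{p_n}))$ along every exhaustion.
\end{lemma}
\begin{proof}
It suffices to treat $\eta(c)=-c\log c$ in place of $h$. We have
\[
\eta(C')-\eta(C)=\int_0^\infty\Big(t(C+t)^{-1}w(C'+t)^{-1}-\frac w{1+t}\Big)dt .
\]
For $t\ge1$ the integrand is $O(t^{-2})$ in trace norm. For $t\le 1$, note that its first term equals $t(C+t)^{-1}-t(C'+t)^{-1}$. We can pass from $C$ to $C'$ through nonnegative operators, by first adding the positive and then the negative spectral parts of $w$, one eigenvalue at a time. Each step changes $t(\,\cdot+t)^{-1}$ by a rank one operator of norm at most $\min(1,|w_j|/t)$. The sum of these bounds is integrable on $[0,1]$. Compression does not increase singular values, so the bounds are uniform along an exhaustion. For fixed $t$ the traces converge, and dominated convergence finishes the proof.
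\end{proof}

\section{The Kerr spacetime}\label{sec3}
\subsection{Coordinates}
We fix $0<|a|<M$ and follow the conventions of \cite[Section 3]{HK1}. The Kerr--Kruskal spacetime has coordinates $(U,V,y)$ with $y\in\mathbb S^2$. It contains the blocks
\[
\MM_{\rm I}=\{U,V>0\},\qquad \MM_{\rm II}=\{U<0<V\},\qquad\MM_{\rm I'}=\{U,V<0\}
\]
and the horizons $N=\{U=0\}$ and $N'=\{V=0\}$, which meet in the crossing sphere. The hypersurface $\{U=V\}$ is a spacelike Cauchy surface, and $(U,V)\mapsto(-U,-V)$ is an isometry. The horizon Killing field is $\vH=\kappa(V\p_V-U\p_U)$, where $\kappa$ is the surface gravity. On $N$, the function $V$ is an affine parameter, and the area element $dA$ of the cross sections does not depend on $V$.

The black hole spacetime is $\MM=\MM_{\rm I}\cup\mathcal H_+\cup\MM_{\rm II}$, with event horizon $\mathcal H_+=N\cap\{V>0\}$. On $\MM$ one has $V=e^{\kappa t^*}$, where $t^*$ is the Kerr-star time. The Unruh state on $\MM$ is invariant under the flow of $\vH$, and it is Hadamard \cite[Theorem 5.5]{HK1}.

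\subsection{Cuts and exterior regions}
Fix $R_0>r_+$ such that $\vH$ is timelike for $r_+<r\le R_0$. The covectors $dt$ and $d(t^*-r)$ are timelike and lie in the same cone. Taking convex combinations, we find a temporal function $\tau=t+F(r)$ which equals $t^*-(r-r_+)$ near the horizon, with $F$ constant for $r\ge R_0$. For $R\ge R_0$, let $B=B(\tau,R)$ be the part $r_+\le r\le R$ of a level set of $\tau$. It meets the horizon at $V=V_\tau:=e^{\kappa\tau}$.

A \emph{cut} is a cross section $\{V=f(y)\}$ of $\mathcal H_+$, with $f$ smooth and positive. For $f<V_\tau$ and small $\eta>0$, the hypersurface $\{U=\eta(V-f)\}$ is spacelike between the cut and $B$. We follow it from the cut to $B$, round off the corner, and continue along $B$. This gives a slice
\[
A_f=A_f(\tau,R),
\]
bounded by the cut and by the outer sphere of $B$. The region $D(A_f)$ does not depend on the choices made. It is the exterior of the cut, truncated at a sphere which is the same for all $f$.

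\subsection{Traces}\label{sstr}
The component $\psi$ of (H4) defines the trace of a solution on $N$. It is a section of a line bundle which is trivialized along the generators. By \cite[Theorem 7.8]{GHW} and the symmetry $(t,\varphi)\mapsto(-t,-\varphi)$, the traces on $N$ and $N'$ are co-isometries. We can therefore regard $L^2(N,dV dA)$ as a space of solutions. Stokes' formula gives
\begin{equation}\label{split}
\hh(A_f)=L^2(f<V<f')\oplus\hh(A_{f'}),\qquad f<f'\le V_\tau ,
\end{equation}
where $A_{V_\tau}=B$. This statement involves only a neighbourhood of the horizon segment. The generator $L=i\mathcal L_{\vH}$ of the Killing flow acts on the trace as $\kappa K$, where $K=i(V\p_V+\frac12)$, compare \cite[Proposition 7.7]{GHW}.

On $L^2(\rr_V)$, put $\Xi=\sgn V$ and $J\psi(V)=-i\sgn(V)\psi(-V)$. The operator $\sgn(i\p_V)$ has the kernel $-i\pi^{-1}(V-V')^{-1}$. Its Mellin transform is
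\begin{equation}\label{mellin}
\sgn(i\p_V)=\Xi\tanh(\pi K)+J\sech(\pi K).
\end{equation}
In particular, the compression of $1_{\rr^-}(i\p_V)$ to $V>0$ is $(1+e^{2\pi K})^{-1}$.

\section{Renormalized entropy}\label{sec4}
\subsection{The entropy current}
Formally, the entropy of $\omega_C$ in a slice $A$ is $\Tr h(C_A)$. This trace is infinite, but we shall see that $h(C_A)$ has a smooth kernel in the interior of $A$. It then defines a smooth bisolution on $D(A)$. Contracting its diagonal with the Clifford matrices gives a conserved vector field $\mathsf j$ on $D(A)$, which we call the \emph{entropy current}. Its flux through a slice $A'\subset D(A)$ is $\Tr(P_{A'}h(C_A)P_{A'})$. Its density on $A$ is the entanglement contour of Chen and Vidal \cite{CV}, and cutting it off near $\p A$ is a version of 't Hooft's brick wall \cite{tH}.

We identify a neighbourhood of $\p A$ with a neighbourhood of the zero section of its normal bundle by the exponential map. The normal connection then identifies the tangent space at $\exp(xe)$ with the one at the base point. We give weight $1$ to the second fundamental form ${\rm II}$ of $\p A$, and weight $2$ to $\nabla{\rm II}$ and to the Riemann tensor.

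\begin{proposition}\label{expansion}
Let $C$ be Hadamard and let $A$ be a slice.
\begin{enumerate}
\item The kernel of $h(C_A)$ is smooth in the interior of $A$.
\item Locally uniformly in the unit spacelike normal vector $e$ pointing into $D(A)$,
\[
\mathsf j(\exp(xe))=x^{-3}\mathsf j_0+x^{-2}\mathsf j_1+x^{-1}\mathsf j_2+O(x^{-1}|\log x|^{-3}).
\]
In an orthonormal frame $(e_0,e_1=e,e_2,e_3)$ with $e_2,e_3$ tangent to $\p A$, the components of $\mathsf j_n$ are universal polynomials of weight $n$.
\item For a smooth family of slices in a spacetime with compact Cauchy surfaces, $\mathsf j$ depends continuously on the parameter, and the remainder is locally uniform in it.
\end{enumerate}
\end{proposition}
The proof is given in Section \ref{sec7}. We shall not need the values of the coefficients.

\subsection{The finite part}
Let $e$ be a normal field as in Subsection \ref{ssnot}. Let $S_\epsilon(A,e)$ be the flux of $\mathsf j$ through the slice obtained from $A$ by removing the collar $\{\exp(xe):x<\epsilon\}$. By Proposition \ref{expansion},
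\begin{equation}\label{fp}
S_\epsilon(A,e)=c_2\epsilon^{-2}+c_1\epsilon^{-1}+c_0\log\epsilon+S^{\rm fp}(A,e)+o(1).
\end{equation}
The $c_n$ are integrals of local expressions over $\p A$ and do not depend on the state. We now remove the dependence of the finite part on $e$. For chiral fields this could in principle be obstructed by an anomaly, see \cite{IW}.

\begin{lemma}\label{boost}
There is a universal polynomial $Q(e)$ of weight $2$ such that $S^{\rm fp}(A,e)-\int_{\p A}Q(e)\,dA$ does not depend on $e$.
\end{lemma}
\begin{proof}
Let $e_b$ be the boost of $e$ by a rapidity $b(y)$. We apply current conservation to the tube formed by the points $\exp(\epsilon e_{b'})$ with $b'$ between $0$ and $b(y)$. This gives
\[
S_\epsilon(A,e_b)-S_\epsilon(A,e)=\int_{\p A}\int_0^{b(y)}\beta(\epsilon,e_{b'})\,db'\,dA .
\]
Up to a fixed sign, $\beta(\epsilon,e)$ is $\epsilon$ times the $e$ component of $\mathsf j(\exp(\epsilon e))$ times the Jacobian of $\exp$. No derivative of $e$ or $b$ occurs, since these only add multiples of the boost direction to the other tangent vectors of the tube. Hence $\beta=\epsilon^{-2}\beta_0+\epsilon^{-1}\beta_1+\beta_2+o(1)$, with $\beta_2$ a universal polynomial of weight $2$. We decompose it into boost weights, $\beta_2(e_b)=\sum_ne^{nb}\beta^{(n)}(e)$. If $\beta^{(0)}=0$, we can take $Q=\sum_{n\ne0}\beta^{(n)}/n$.

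Consider three operations: reversing the time orientation and replacing $C$ by $1-C$; reversing the orientation of space; conjugating the solutions and replacing $C$ by $1-\bar C$. Each produces a Hadamard covariance for the opposite chirality. Since $h(1-c)=h(c)$, the first reverses $\mathsf j$ and the other two preserve it. Composing the first two with the third, we see that $\beta_2$ is odd under $e_0\mapsto-e_0$ and even under $e_3\mapsto-e_3$. It is also invariant under rotations of $(e_2,e_3)$.

Thus $\beta^{(0)}$ is invariant under boosts and under $O(2)$. With $l,n=e_0\pm e_1$, the invariants of weight $2$ are spanned by
\[
R_{lnln},\quad R_{2323},\quad R_{l2n2}+R_{l3n3},\quad {\rm tr}\,{\rm II}^l\;{\rm tr}\,{\rm II}^n,\quad{\rm tr}({\rm II}^l{\rm II}^n).
\]
The tensor $\nabla{\rm II}$ does not contribute, as it has an odd number of tangential indices. All five invariants are even under $e_0\mapsto-e_0$. So $\beta^{(0)}=0$.
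\end{proof}

\begin{definition}
Let $\omega$ be a Hadamard state with covariance $C$. Its \emph{renormalized entropy} in a slice $A$ is
\[
\Sr(\omega,A)=S^{\rm fp}(A,e)-\int_{\p A}Q(e)\,dA-S(\omega\|\omega_C)_{\hh(A)} .
\]
\end{definition}
The last term is dictated by \eqref{fd1}. It vanishes for $\omega=\omega_C$, and it is known as the nonfreeness of $\omega$ \cite{GM}. We show below that it is finite.

\subsection{Exchanging two states}
The next lemma is a local variant of the deformation argument of \cite{FNW}. Let $\Sigma_1,\Sigma_2$ be Cauchy surfaces in two spacetimes. Suppose that they share an open set $Z$, and that the spacetimes and their spin structures are identified near $Z$. Let $\mathsf X$ be the exchange of the two copies over $Z$. For real $\vartheta\in C_c^\infty(Z)$, put $W=e^{i\vartheta(1-\mathsf X)}$, extended by the identity. Thus $W=\mathsf X$ where $\vartheta=\pi/2$.

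\begin{lemma}\label{exchange}
Let $Y\Subset Z$ be a neighbourhood of the support of $d\vartheta$. There is a unitary $\cU$ on $L^2(\Sigma_1)\oplus L^2(\Sigma_2)$ which maps Hadamard states on the disjoint union to Hadamard states and equals $W$ on data supported outside $Y$. It preserves the data supported over each component of $Y$, and its action on them depends only on the geometry and on $\vartheta$ near that component. It preserves local Sobolev regularity.
\end{lemma}
\begin{proof}
Take a Gaussian time $t$ near $Z$ and extend $\vartheta$ independently of $t$. Let $\chi(t)$ equal $0$ near $t=0$ and $1$ near $t=t_0>0$, and put
\[
\mathbb D'=(1-\chi)\mathbb D+\chi W^{-1}\mathbb DW .
\]
This is the Weyl operator coupled to a smooth Hermitian potential supported where $d\vartheta\ne0$. Define $\cU$ by evolving with $\mathbb D'$ from $0$ to $t_0$, multiplying by $W$, and evolving back with $\mathbb D$. For small $t_0$ the support properties follow from finite propagation speed. Singularities travel along null geodesics and may pass from one copy to the other, but they never change the sign of their frequency. So \eqref{had} is preserved.
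\end{proof}

\begin{proposition}\label{Sren}
The number $\Sr(\omega,A)$ is finite and depends only on $\omega$ and $D(A)$. It is invariant under isometries acting on both, and additive for product states on disjoint unions. For two Hadamard states and every exhaustion of $\hh(A)$,
\begin{equation}\label{diff}
\Sr(\omega,A)-\Sr(\omega',A)=\lim_n\big(S(\omega)_{p_n}-S(\omega')_{p_n}\big).
\end{equation}
In a spacetime with compact Cauchy surfaces, $\Sr(\omega_C,A)$ is continuous along smooth families of slices.
\end{proposition}
\begin{proof}
By doubling, a neighbourhood of $A$ embeds in a spacetime with a compact Cauchy surface. This spacetime carries a Hadamard covariance $C^1$ which is a projection, obtained by deforming an ultrastatic ground state \cite{FNW}. Apply Lemma \ref{exchange} to $\omega\otimes\omega_{C^1}$ with $\vartheta=\pi/2$ near $A$, and restrict the result to the second spacetime. We get a Hadamard state $\omega''$ which agrees with $\omega$ on $\hh(A)$. Let $C''$ be its covariance. For an exhaustion commuting with $C^1$, \eqref{fd1} gives
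\begin{equation}\label{nonfree}
S(\omega''\|\omega_{C''})_{p_n}\le\Tr h(C''_{p_n})=\Tr\big(h(C''_{p_n})-h(C^1_{p_n})\big).
\end{equation}
This is bounded by (H1) and Lemma \ref{trace}. Monotonicity shows that $S(\omega\|\omega_C)_{\hh(A)}$ is finite.

Invariance and additivity follow from the construction and Lemma \ref{boost}. By (H1) and Lemma \ref{trace}, $h(C_A)-h(C'_A)$ is trace class. Its trace is the limit of the difference of the two fluxes $S_\epsilon$. Together with Lemma \ref{trace} and \eqref{fd1}, this proves \eqref{diff}. Continuity follows from Proposition \ref{expansion}(3) by dominated convergence, since $x^{-1}|\log x|^{-3}$ is integrable at $0$.
\end{proof}

\section{The generalized second law}\label{sec5}
Let $\omega$ be a Hadamard state on $\MM$. To first order in $G$, the expansion $\Theta$ of the event horizon satisfies the Raychaudhuri equation $\p_V\Theta=-8\pi G\,T_{VV}$, with $\Theta\to0$ as $V\to\infty$. The resulting change of area between two cuts is
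\begin{equation}\label{area}
\Delta{\rm Area}(f_1,f_2)=8\pi G\int_{\mathcal H_+}\big((V-f_1)_+-(V-f_2)_+\big)\,T_{VV}\,dV dA .
\end{equation}
We take this as a definition. It needs a condition at late times. Let $C_{\rm U}$ be the covariance of the Unruh state. Restrict the smooth kernel of $C-C_{\rm U}$ to $B(\tau,R_0)\times B(\tau,R_0)$, transport it to $\tau=0$ by the flow of $\vH$, and let $\|\omega\|_\tau$ be its $C^6$ norm. By \eqref{stress}, the Weyl equation and the invariance of the Unruh state,
\begin{equation}\label{Tbound}
|T_{VV}|\le c\,V_\tau^{-2}(1+\|\omega\|_\tau)\quad\text{at }V=V_\tau .
\end{equation}
We can now state the main result.

\begin{theorem}\label{main}
Let $0<|a|<M$, and let $\omega$ be a Hadamard state of the Weyl field on $\MM$. For $\tau\ge0$, $R\ge R_0$ and cuts $f<V_\tau$, put $S_{\rm out}(f)=\Sr(\omega,A_f(\tau,R))$.
\begin{enumerate}
\item \emph{(Quantum null energy condition.)} Let $k\ge0$ be smooth on $\mathbb S^2$. On every interval where $0<f+\lambda k<V_\tau$, one has, in the sense of distributions,
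\[
\frac{d^2}{d\lambda^2}S_{\rm out}(f+\lambda k)\le2\pi\int_{\mathbb S^2}k^2\,T_{VV}(f+\lambda k,y)\,dA .
\]
\item \emph{(Generalized second law.)} Suppose that $\|\omega\|_\tau=O(e^{\delta\kappa\tau})$ as $\tau\to\infty$, for some $0\le\delta<1$. Then \eqref{area} converges absolutely, and for all cuts $f_1\le f_2<V_\tau$,
\[
\frac{\Delta{\rm Area}(f_1,f_2)}{4G}+S_{\rm out}(f_2)-S_{\rm out}(f_1)\ \ge\ -c\,\|f_2-f_1\|_\infty\,e^{-(1-\delta)\kappa\tau}.
\]
The constant $c$ does not depend on $f_1,f_2,\tau,R$. In particular, the lower limit of the left hand side as $\tau\to\infty$ is nonnegative, however $R$ is chosen.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Part (2) applies to the Unruh state, with $\delta=0$. It also applies whenever the two-point function near the horizon grows at most polynomially. Nothing is assumed about the state far from the black hole.
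\item By the Raychaudhuri equation, part (1) says that $S_{\rm gen}(f+\lambda k)$ is concave in $\lambda$. This is the quantum focusing conjecture \cite{BFLW} on the Kerr horizon, to first order in $G$.
\item The theorem does not depend on the renormalization scheme. Adding to $\Sr$ the integral over $\p A$ of a smooth local geometric scalar changes $S_{\rm out}$ by a constant, by the argument of Lemma \ref{markov}. The same argument, in the form \eqref{T0}, shows that $T_{VV}$ has no renormalization ambiguity on the horizon.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec6}
The theorem follows from an exact formula for $S_{\rm out}$.

\begin{proposition}\label{key}
Fix $\tau$, $R$ and a cut $f_0<V_\tau$. There are a smooth function $T'$ on $N$ and a finite functional $\cD$ such that, for all cuts $f_0\le f<V_\tau$,
\begin{equation}\label{keyformula}
S_{\rm out}(f)={\rm const}+2\pi\int_N(V-f)_+T'\,dV dA-\cD(f).
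\end{equation}
The integral converges absolutely, and the following properties hold.
\begin{itemize}
\item[(a)] $T'=T_{VV}$ for $f_0\le V\le V_\tau$.
\item[(b)] $\int_{V>V_\tau}|T'|\,dV dA\le c\,V_\tau^{-1}(1+\|\omega\|_\tau)$, with $c$ independent of $\tau,R,f_0$.
\item[(c)] $\cD(f_1)\ge\cD(f_2)$ if $f_1\le f_2$.
\item[(d)] $\cD(f+\lambda k)$ is convex in $\lambda$ if $k\ge0$.
\end{itemize}
\end{proposition}

Indeed, part (1) of the theorem follows by differentiating \eqref{keyformula} twice and using (a) and (d). In part (2), the integral \eqref{area} converges by \eqref{Tbound}. By \eqref{keyformula} and (a), the left hand side of the inequality equals
\[
\cD(f_1)-\cD(f_2)+2\pi\int_{V>V_\tau}(f_2-f_1)(T_{VV}-T')\,dV dA .
\]
We conclude by (c), (b) and \eqref{Tbound}. The rest of this section proves Proposition \ref{key}.

\subsection{Preparations}
We first close off the exterior. In the coordinates $(t,r,y)$ on $\MM_{\rm I}$ we have $\vH=\p_t$. Slightly beyond $r=R_0$, where $\vH$ is still timelike, we cut off the shift vector and replace the end of $\{t=0\}$ by a ball. We extend the lapse and the spatial metric over the ball, independently of $t$. We make the mirror image of this change in $\MM_{\rm I'}$ and leave the other blocks as they are.

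The resulting spacetime $\tM$ agrees with the Kerr--Kruskal spacetime near $\{r\le R_0\}$. It has the Killing field $\vH$, now timelike throughout both exteriors, and the isometry $(U,V)\mapsto(-U,-V)$. The compact hypersurface $\{U=V\}$ is a Cauchy surface. Indeed, an inextendible causal curve which meets one of the exteriors crosses $\{t=0\}$ there, and a curve which meets neither is a curve of the Kerr--Kruskal spacetime.

Let $\tilde B$ and $\tilde A_f$ be the slices obtained by continuing $B$ and $A_f$ from $r=R_0$ over the ball, along the level set of $\tau$. Put $\tilde A_0=\{U=V\ge0\}$. Let $\tilde\hh$ be the solution space of $\tM$. Formula \eqref{split} holds in $\tM$, because it is local near the horizon. So do its analogues for the other halves of $N$ and $N'$. Hence both traces are co-isometries on $\tilde\hh$. Let $\mathfrak q$ be the orthogonal complement of $L^2(V>0)$ in $\hh(\tilde A_0)$. It is invariant under the Killing flow, and
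\[
\hh(\tilde A_f)=\kk_f:=L^2(V>f)\oplus\mathfrak q .
\]
We define $\kk_f$ by this formula for every real smooth $f$.

\subsection{The reference state}
We use Kay's doubling of a thermal state \cite{Ka}. Minus the differential of the reflection $(U,V)\mapsto(-U,-V)$ preserves the orientation, the time orientation and the connection. It therefore lifts to the spinor bundle. On the crossing sphere it is the rotation by $\pi$ of the tangent plane. After multiplication by $i$, the lift defines a unitary involution $\cR$ of $\tilde\hh$ which commutes with $L$ and exchanges the two exteriors. It acts on the traces by $\psi(V)\mapsto-\psi(-V)$ on $N$ and by $\psi(U)\mapsto\psi(-U)$ on $N'$, for a suitable choice of its sign.

Let $\Xi$ be $1$ on $\hh(\tilde A_0)$ and $-1$ on its orthogonal complement, and let $J=i\Xi\cR$. These are anticommuting self-adjoint involutions which commute with $L$. Hence
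\[
C^0=\tfrac12\big(1-\Xi\tanh(\pi L/\kappa)-J\sech(\pi L/\kappa)\big)
\]
is a projection commuting with $L$. We put $\omega_0=\omega_{C^0}$. By \eqref{mellin}, $C^0$ preserves $L^2(N)$ and acts there as $1_{\rr^-}(i\p_V)$. The same holds on $N'$, with the future directed parameter $-U$ in place of $V$. The translation $V\mapsto V+f(y)$ commutes with $1_{\rr^-}(i\p_V)$. Therefore the compression of $C^0$ to $\kk_f$ is
\begin{equation}\label{Kf}
(1+e^{K_f})^{-1},\qquad K_f=2\pi i\big((V-f)\p_V+\tfrac12\big)\oplus2\pi\kappa^{-1}L|_{\mathfrak q}.
\end{equation}
The compression to $\kk_f^\perp=L^2(V<f)\oplus\cR\mathfrak q$ is given by the same formula with the opposite sign of the exponent.

\begin{lemma}
The state $\omega_0$ is Hadamard on $\tM$.
\end{lemma}
\begin{proof}
By (H3), it is enough to show that $\WF(C^0\phi)\subset\cN^-$ for all $\phi$; the proof for $1-C^0$ is the same. By propagation of singularities we only have to consider points of $\{U=V\}$.

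In the exterior $U,V>0$ we have $C^0\phi=(1+e^{2\pi L/\kappa})^{-1}\phi_1+\sech(\pi L/\kappa)\phi_2$, with $L^2$ solutions $\phi_1,\phi_2$. Both functions of $L$ decrease rapidly at $+\infty$. So there is no wave front set at covectors of positive frequency for $\vH$, by the proof of \cite[Lemma 8.6]{GHW}. Since $\vH$ is timelike, these covectors include all of $\cN^+$. The other exterior is treated in the same way.

Let $q\in\cN^+$ lie over the crossing sphere. Its null geodesic is transversal to $N$ or to $N'$, say to $N$. Let $\mathsf A$ be a pseudodifferential operator which is elliptic at $q$ and has small support and microsupport, and consider $\phi=\mathbb G\mathsf Av$. The geodesics issuing from the microsupport of $\mathsf A$ cross $N$ transversally, near $V=0$. By acausality they miss $\tilde A_1$ and its mirror image. In the decomposition
\[
\tilde\hh=\cR\hh(\tilde A_1)\oplus L^2(|V|<1)\oplus\hh(\tilde A_1),
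\]
the two outer components of $\phi$ are therefore $O(\|v\|_{H^{-n}})$ for all $n$. The middle component is smooth near $|V|=1$, and it is microlocalized in a closed cone of positive $V$-frequency. So $C^0=1_{\rr^-}(i\p_V)$ applied to it obeys the same bound. Thus $\|C^0\mathbb G\mathsf Av\|\le c_n\|v\|_{H^{-n}}$. By duality, $q\notin\WF(C^0\phi')$ for every $\phi'\in\tilde\hh$.
\end{proof}

The stress tensor $T^0$ of $\omega_0$ is smooth and invariant under the Killing flow. On $N$ this gives
\begin{equation}\label{T0}
T^0_{VV}(V,y)=\lim_{\lambda\to0}\lambda^2T^0_{VV}(\lambda V,y)=0 .
\end{equation}
The same scaling controls the entropy. The idea is taken from the null plane argument of \cite{CTT}.

\begin{lemma}\label{markov}
$\Sr(\omega_0,\tilde A_f)=\Sr(\omega_0,\tilde A_0)$ for every cut $f$.
\end{lemma}
\begin{proof}
The Killing flow preserves $\omega_0$ and maps $D(\tilde A_f)$ to $D(\tilde A_{\lambda f})$, for any $\lambda>0$. So $\Sr(\omega_0,\tilde A_{\lambda f})$ does not depend on $\lambda$. For small $\lambda\ge0$, these regions are the domains of dependence of a smooth family of slices deforming $\tilde A_0$. We let $\lambda\to0$ and use Proposition \ref{Sren}.
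\end{proof}

\subsection{Moving the state to $\tM$}
Fix $r_+<R_1<R_0$, and choose all $A_f$ so that they agree with $B$ for $r\ge R_1$. Write $A^{\rm in}_f$ and $B^{\rm in}$ for the parts in $r\le R_1$. By \eqref{split}, $\hh(A_f^{\rm in})$ and $\hh(B^{\rm in})$ are subspaces of $\hh(A^{\rm in}_{f_0})$.

Let $Z$ be the part $r<R_0$ of $A_{f_0}$, extended slightly into $\MM_{\rm II}$. It is common to a Cauchy surface of $\MM$ and one of $\tM$. Choose $\vartheta\in C_c^\infty(Z)$ equal to $\pi/2$ near $A^{\rm in}_{f_0}$. We take $Y$ to consist of a shell in $\MM_{\rm II}$ and a shell in $\{R_1<r<R_0\}$. The second shell, and $\vartheta$ on it, are chosen once and for all, up to the Killing flow. Let $\cU$ be given by Lemma \ref{exchange}, and let $\omega'$ be the image of $\omega\otimes\omega_0$ under $\cU$. This is a Hadamard state on $\MM\sqcup\tM$.

The operator $\cU$ exchanges the two copies of $\hh(A^{\rm in}_{f_0})$. It preserves the data on the parts $r\ge R_1$ of $B\sqcup\tilde B$, and it is the identity near $r=R$. It therefore maps $\hh(A_f\sqcup\tilde B)$ onto $\hh(B\sqcup\tilde A_f)$. The same is true after removing collars of width $\epsilon$. The two slices have the same boundary components, hence the same counterterms. It follows that
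\begin{equation}\label{swap}
S_{\rm out}(f)+\Sr(\omega_0,\tilde B)=\Sr(\omega',B\sqcup\tilde A_f).
\end{equation}

Let $\omega_1$ and $\omega_2$ be the restrictions of $\omega'$ to $\MM$ and to $\tM$. The covariance of $\omega_2$ is $C^0+w$, where $w$ has a smooth kernel on a compact Cauchy surface. So $w=\sum c_{jk}|\phi_j\rangle\langle\phi_k|$, with smooth solutions $\phi_j$ whose Sobolev norms grow polynomially and with rapidly decreasing coefficients. We define $T'$ as the $VV$ component of the stress tensor of $\omega_2$ on $N$, and we put
\[
\cD(f)=S(\omega'\|\omega_1\otimes\omega_0)_{\hh(B)\oplus\kk_f}.
\]
By \eqref{T0}, $T'$ is the right hand side of \eqref{stress}.

\subsection{Proof of \eqref{keyformula} and of (a)--(c)}\label{ssabc}
Property (c) is the monotonicity of relative entropy. Property (a) holds by local covariance, because $\omega_2$ agrees with $\omega$ on $\hh(A^{\rm in}_{f_0})$, which contains $L^2(f_0<V<V_\tau)$.

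The trace $\psi_j$ of $\phi_j$ is smooth. Both $\psi_j$ and $V\p_V\psi_j$ are in $L^2(N)$, since $\kappa K\psi_j$ is the trace of $L\phi_j$. The projection of $\phi_j$ onto $\kk_f$ therefore lies in the domain of $K_f$, with graph norm bounded by a Sobolev norm of $\phi_j$. By \eqref{Kf} and \eqref{stress},
\begin{equation}\label{firstlaw}
\Tr_{\kk_f}(K_fw)=2\pi\int_N(V-f)_+T'\,dV dA+\Tr_{\mathfrak q}(2\pi\kappa^{-1}Lw).
\end{equation}
The integral converges absolutely, and the last term does not depend on $f$.

Let $p'$ and $p$ be finite rank projections in $\hh(B)$ and $\kk_f$. Write $C^0_p=(1+e^{K^{(p)}})^{-1}$. The finite dimensional relative entropy is
\begin{equation}\label{fd2}
S(\omega'\|\omega_1\otimes\omega_0)_{p'\oplus p}=\Tr(K^{(p)}w_p)-S(\omega')_{p'\oplus p}+S(\omega_1\otimes\omega_0)_{p'\oplus p}.
\end{equation}
If $p$ exhausts the spectral subspace $\{|K_f|\le m\}$, then $K^{(p)}$ is bounded and converges strongly to $K_f$ on that subspace. Letting $m\to\infty$ afterwards and taking a diagonal sequence, we obtain an exhaustion of $\kk_f$ along which $\Tr(K^{(p)}w_p)\to\Tr_{\kk_f}(K_fw)$. We pass to the limit in \eqref{fd2} by means of \eqref{diff}:
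\[
\cD(f)=\Tr_{\kk_f}(K_fw)-\Sr(\omega',B\sqcup\tilde A_f)+\Sr(\omega_1,B)+\Sr(\omega_0,\tilde A_f).
\]
In particular $\cD(f)$ is finite. Inserting \eqref{swap}, \eqref{firstlaw} and Lemma \ref{markov}, we obtain \eqref{keyformula}.

We turn to (b). If $\phi,\phi'$ have smooth data on $\tilde B$, then \eqref{split}, applied to $\phi$ and to $L\phi'$, gives
\begin{equation}\label{tail}
\int_{V>V_\tau}|\psi|\,|\p_V\psi'|\,dV dA\le c\,V_\tau^{-1}\|\phi\|_{L^2(\tilde B)}\|\phi'\|_{H^1(\tilde B)}.
\end{equation}
Here the norms are transported by the Killing flow, so $c$ does not depend on $\tau$. Let $\mathsf Q:L^2(B)\to L^2(\tilde B)$ be the corresponding block of $\cU$. It is bounded on $H^1$ and annihilates data in $r\ge R_0$. Up to the Killing flow, $\mathsf Q$ and the block $L^2(\tilde B)\to L^2(\tilde B)$ of $\cU$ do not depend on $\tau,R,f_0$. On $\tilde B$ we have
\[
w=w_{\rm U}+\mathsf Q(C-C_{\rm U})\mathsf Q^*,
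\]
where $w_{\rm U}$ is the kernel obtained when $\omega$ is the Unruh state. By invariance of that state, $w_{\rm U}$ is a fixed smooth kernel. Expanding in Fourier series in charts, we can write $C-C_{\rm U}$ on $B(\tau,R_0)$ as $\sum d_{jk}|u_j\rangle\langle u_k|$ with
\[
\sum|d_{jk}|\,\|u_j\|_{H^1}\|u_k\|_{H^1}\le c\|\omega\|_\tau .
\]
We expand $w_{\rm U}$ in the same way. Now (b) follows from \eqref{tail} and \eqref{stress}.

\subsection{Proof of (d)}
We use the following result.
\begin{theorem}[\cite{CF}, see also \cite{HL}]\label{CFthm}
Let $\Omega$ be cyclic and separating for a von Neumann algebra $\mathcal M_0$. Let $\mathcal P\ge0$ be self-adjoint with $\mathcal P\Omega=0$, and suppose that $\mathcal M_\lambda=e^{i\lambda\mathcal P}\mathcal M_0e^{-i\lambda\mathcal P}\subset\mathcal M_0$ for $\lambda\ge0$. Let $\Phi$ be a unit vector in the domain of $\mathcal P^{1/2}$, with finite relative entropy with respect to $\Omega$ on every $\mathcal M_\lambda$ and every $\mathcal M'_\lambda$. Then $S(\Phi\|\Omega)_{\mathcal M_\lambda}$ is convex in $\lambda$.
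\end{theorem}

The functional $\cD$ is the supremum of the functionals $\cD_{\mathfrak b}$ obtained by replacing $\hh(B)$ with a finite dimensional subspace $\mathfrak b$. It therefore suffices to prove convexity of $\cD_{\mathfrak b}$. A Klein transformation identifies $\CAR(\mathfrak b\oplus\tilde\hh)$ with the ordinary tensor product of $\CAR(\tilde\hh)$ and a matrix algebra $B(\mathbb C^d)$.

Let $(\mathcal F,\Omega_0)$ be the Fock representation of $\omega_0$. Let $\mathcal A_\lambda$ be the von Neumann algebra generated by $\kk_{f+\lambda k}$. By \eqref{Kf} and its analogue on the complement, the compressions of $C^0$ have neither $0$ nor $1$ as an eigenvalue. Hence $\Omega_0$ is cyclic and separating. The commutant $\mathcal A'_\lambda$ is the Klein transform of the algebra generated by $\kk_{f+\lambda k}^\perp$ \cite{Ar}. Let $\mathcal P$ be the second quantization of the operator which is $k(y)\,i\p_V$ on $L^2(N)$ and zero on the complement. It translates the algebras $\mathcal A_\lambda$, compare \cite{SuV}. It is nonnegative because $C^0=1_{\rr^-}(i\p_V)$ on $L^2(N)$.

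As $w$ is trace class, $\omega_2$ has finite expected particle number and is normal on $\mathcal F$. Its expectation of $\mathcal P$ is $\int_NkT'\,dV dA<\infty$. Its entropy is at most $\Tr h(C^0+w)<\infty$. Its relative entropy with respect to $\omega_0$ is finite on $\kk_{f+\lambda k}$ and on $\kk_{f+\lambda k}^\perp$ for every real $\lambda$. This follows from \eqref{fd2} with $p'=0$: the first term converges as in Subsection \ref{ssabc}, and the others are controlled by \eqref{fd1}, Lemma \ref{trace} and \eqref{nonfree}.

Thus $\omega'$ is given by a density matrix on $\mathcal F\otimes\mathbb C^d$ whose eigenvalues $\rho_i$ have finite entropy $H(\rho)$. Embed $\mathbb C^d$ in $\ell^2$. Purify the density matrix by a vector $\Phi\in\mathcal F\otimes\ell^2\otimes\ell^2$ whose marginal on the last factor is ${\rm diag}(\rho_i)$. Choose probabilities $q_i>0$ with $q_i\ge\rho_i/2$, and put
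\[
\Omega=\Omega_0\otimes\sum\nolimits_i\sqrt{q_i}\,e_i\otimes e_i,\qquad\mathcal M_\lambda=\mathcal A_\lambda\otimes B(\ell^2)\otimes1 .
\]
The relative entropy of $\Phi$ on $\mathcal M_\lambda$ is $\cD_{\mathfrak b}(f+\lambda k)$ plus a finite constant. Mutual information with a system is at most twice the entropy of that system, so
\[
\cD_{\mathfrak b}(f+\lambda k)\le S(\omega_2\|\omega_0)_{\kk_{f+\lambda k}}+2\log d .
\]
For the same reason, the relative entropy on $\mathcal M'_\lambda$ is at most
\[
S(\omega_2\|\omega_0)_{\kk^\perp_{f+\lambda k}}+2H(\rho)+\log2 .
\]
Theorem \ref{CFthm} applies and gives (d). This proves Proposition \ref{key}, and with it Theorem \ref{main}.\qed

\section{Proof of Proposition \ref{expansion}}\label{sec7}
The function $h$ is not differentiable at the ends of the spectrum of $C_A$, so ordinary perturbation theory does not apply. We express $h(C_A)$ through an off-diagonal operator, and we use that the perturbations of this operator are smoothing with respect to the boost generator.

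\subsection{Preparations}
Let $\hat C$ be the projection on $\hh\oplus\hh$ with diagonal entries $C$, $1-C$ and off-diagonal entries $(C-C^2)^{1/2}$. For an open set $O\subset\Sigma$, let $P$ be the projection onto $L^2(O)\oplus0$ and put
\[
\cT_O=P\hat CP^\perp+P^\perp\hat CP .
\]
On the range of $P$ we have $\cT_O^2=C_O(1-C_O)$. We write $\cT=\cT_A$. The substitution $s^2=t(t+1)$ and partial fractions give
\begin{equation}\label{intrep}
h(C_A)=\int_0^\infty F_s\,m(s)\,s\,ds,\qquad F_s=\frac{\cT^2}{\cT^2+s^2},\qquad m(s)=\frac4{1+\sqrt{1+4s^2}} .
\end{equation}
Below, $\mu=1+\max(0,-\log s)$ and $\nu=\min(1,s^{-1})$. Note that $m\le2\nu$.

\begin{lemma}\label{smoothing}
\begin{enumerate}
\item For $u$ supported in a fixed compact subset of $O$ and all $n$, one has $\|\cT_Ou\|\le c_n\|u\|_{H^{-n}}$.
\item If such bounds hold for $\cT$ on a neighbourhood of a compact set $E\subset A$, then $\|F_s^{1/2}u\|^2\le c_n'\,\nu s^{-1}\|u\|^2_{H^{-n}}$ for $u$ supported in $E$.
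\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\cT_O^2\le C_O$ and $\cT_O^2\le1-C_O$. So $\|\cT_O\mathbb Gv\|^2\le\Lambda^\pm(v,v)$ for both signs if $v$ is supported in $D(O)$. The cones $\cN^\pm$ are disjoint. By \eqref{had}, the localized Fourier transforms of the vector valued distribution $v\mapsto\cT_O\mathbb Gv$ therefore decrease rapidly in all directions. This distribution is thus a smooth solution, and we restrict it to $\Sigma$.

(2) For every $u_1$ we have $\|F_s^{1/2}u\|\le\|u_1\|+s^{-1}\|\cT(u-u_1)\|$. For $s\ge1$ take $u_1=0$. For $s<1$ work in a chart and take $u_1=\chi\,1_{\{|\nabla|\le\Lambda\}}u$, where $\chi$ is a cutoff equal to $1$ on $E$ and $\Lambda^{2n}=1/s$. Then $\|u_1\|\le c\Lambda^n\|u\|_{H^{-n}}$ and $\|u-u_1\|_{H^{-2n}}\le c\Lambda^{-n}\|u\|_{H^{-n}}$.
\end{proof}
Together with \eqref{intrep}, this proves Proposition \ref{expansion}(1).

Now fix $y_0\in\p A$ and a normal frame $(e_0,e_1)$ along $\p A$, with $e_1$ pointing into $D(A)$. We use the chart $(t,x,z)\mapsto\exp_z(te_0+xe_1)$, where $z$ are normal coordinates on $\p A$ at $y_0$, and we write $X=(x,z)$. By Subsection \ref{ssnot}, we may assume that locally $\Sigma=\{t=0\}$ and $A=\{x\ge0\}$. On a small ball $\mathbb B$ about $0$, we use the orthonormalized coordinate frame and half-densities to identify Cauchy data with $L^2(\mathbb B,dX;\mathbb C^2)$.

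In (H2), write $\sigma$ as a positive quadratic form in $X-X'$ with smooth coefficients, and Taylor expand all coefficients at the origin. With $\varrho=|X|+|X'|$, we get $C=C_0+C_1+C_2+C_3$ for $X\neq X'$ in $\mathbb B$, where
\begin{equation}\label{kernel}
|\p^\alpha C_j(X,X')|\le c_\alpha\,\varrho^{\min(j,5/2)}|X-X'|^{-3-|\alpha|}.
\end{equation}
The logarithm and the smooth remainder are part of $C_3$. For $j\le2$, the kernel $C_j$ is homogeneous of degree $j-3$. By scaling, it is a universal polynomial of weight $j$ in the Taylor coefficients of the metric, where a derivative of order $n$ has weight $n$. The kernel $C_0$ is that of the Minkowski vacuum. Let $\cT_j$ be the operator with kernel $C_j1_{\{xx'<0\}}$, for $j\le2$.

We need one elementary estimate. Put $\mathsf k(X,X')=|X-X'|^{-3}1_{\{xx'<0\}}$ and $\jX=(1+|X|^2)^{1/2}$. Then
\begin{equation}\label{schur}
\jX^\delta\,\mathsf k(X,X')\,\langle X'\rangle^{-\delta}\ \text{ is bounded on }L^2(\rr^3)\text{ for }|\delta|<3/2 .
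\end{equation}
Where $\jX$ and $\langle X'\rangle$ are comparable, this follows from $\int\mathsf k\,dz'\le 2\pi/|x-x'|$ and Hilbert's inequality. Elsewhere $\mathsf k\le c\max(\jX,\langle X'\rangle)^{-3}$, and Schur's test with the function $\jX^{-3/2}$ applies.

\subsection{The flat model}
In Minkowski spacetime the trace on a null plane is unitary, so \eqref{mellin} gives the Bisognano--Wichmann formula \cite{BW} in the form
\begin{equation}\label{flat}
\cT_0=J\varsigma(K),\qquad\varsigma(\xi)=(2\cosh\pi\xi)^{-1}.
\end{equation}
In this section $K=\frac12(xH+Hx)$ is the boost generator on $L^2(\rr^3)$, with $H$ the Weyl Hamiltonian. The involution $J$ commutes with $K$ and is given by $Ju(x,z)=\pm i\sgn(x)\sigma_1u(-x,z)$, where $\sigma_1$ is the Pauli matrix. On each half space, $u\mapsto|x|^{3/2}u$ carries $K$ to the Dirac operator of the hyperbolic metric $x^{-2}dX^2$.

Fix a compact set $E\subset\{x>0\}$ and an integer $n$. For $F$ holomorphic and decaying in the strip $|{\rm Im}\,\xi|\le1/3$, let $\|F\|_{(l)}$ be the integral of $\langle\xi\rangle^l|F|$ over the two boundary lines.

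\begin{lemma}\label{weights}
There is an integer $l$, depending on $n$, such that for $u\in C_c^\infty(E)$
\[
\|\jX^{1/4}F(K)\jX^{-1/4}\|\le c\|F\|_{(0)},\qquad\|\jX^{5/4}F(K)u\|\le c\|F\|_{(l)}\|u\|_{H^{-n}}.
\]
\end{lemma}
\begin{proof}
Let $\varpi$ be a weight whose logarithm has hyperbolic gradient of length at most $1/4$. Then $\|\varpi K\varpi^{-1}-K\|\le1/4$, and Cauchy's formula gives $\|\varpi F(K)\varpi^{-1}\|\le c\|F\|_{(0)}$. The choice $\varpi=\jX^{1/4}$ proves the first bound.

For the second, let $X_0$ be near $E$, and let $d$ be the hyperbolic distance from $X_0$. In the hyperbolic normalization, the pointwise norm of the kernel $F(K)\delta_{X_0}$ depends only on $d$, by rotation invariance. For $X_0=(1,0)$ one has $\jX^2=2/(1-\tanh d\,\cos\gamma)$, where $\gamma$ is the angle at $X_0$ from the vertical. The mean of $\jX^{5/2}$ over a hyperbolic sphere is therefore $O(e^{d/2})$. The same holds for the other $X_0$, by dilation and translation. Hence
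\[
\|\jX^{5/4}F(K)\delta_{X_0}\|\le c\|e^{d/4}F(K)\delta_{X_0}\|.
\]
A local parametrix gives $\delta_{X_0}=(1+K^2)u_1+u_2$ with compactly supported $u_1,u_2\in L^2$. Taking $\varpi=e^{d/4}$, we bound the right hand side by $c\|F\|_{(2)}$. Finally, a parametrix of a power of $1+K^2$ reduces $u$ to compactly supported $L^2$ functions, which are superpositions of the $\delta_{X_0}$.
\end{proof}

Let $\zeta=\pm is$ and $\sR_0=(\cT_0-\zeta)^{-1}$. On the eigenspaces of $J$, this is $(\pm\varsigma(K)-\zeta)^{-1}$. In the strip, $|\arg\varsigma|\le\pi/3$, so that
\[
|\pm\varsigma(\xi)-\zeta|\ge c\,(s+e^{-\pi|{\rm Re}\,\xi|}).
\]
Let $u\in C_c^\infty(E)$ with $\|u\|_{H^{-n}}\le1$, and put $\Psi=s\sR_0u$. Since $\sR_0=\zeta^{-1}(\cT_0\sR_0-1)$, Lemma \ref{weights} gives, with $b=l+1$,
\begin{equation}\label{flat1}
\|\jX^{1/4}\sR_0\jX^{-1/4}\|\le c\mu/s,\qquad\|\jX^{5/4}(\Psi+s\zeta^{-1}u)\|\le c\nu\mu^b .
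\end{equation}
The essential estimate is
\begin{equation}\label{flat2}
\|\jX^{1/4}\cT_1\Psi\|\le c\mu^{-2}.
\end{equation}
To prove it, write $\Psi=(1+K^2)^{n'}\tilde\Psi$. The function $s/(\pm\varsigma-\zeta)$ is bounded by $c\min(1,se^{\pi|{\rm Re}\,\xi|})$. For large $n'$, Lemma \ref{weights} therefore gives $\|\jX^{5/4}\tilde\Psi\|\le c\mu^{-2}$. Powers of $K$ are combinations of the operators $(x\p)^\alpha$, and $|x|,|x'|\le|X-X'|$ when $xx'<0$. By \eqref{kernel}, the kernel of $\cT_1(1+K^2)^{n'}$ is still $O(\varrho\,\mathsf k)$. The integration by parts is legitimate: if a test function is supported away from $x=0$, its image under $\cT_1$ and all $(x\p)^\alpha$ derivatives of this image are in $L^2$, so the image is in the domain of all powers of $K$. Now \eqref{flat2} follows from \eqref{schur}.

\subsection{The perturbation}
We rescale the chart by $X\mapsto\ell X$, with $\ell$ small. Write the space on which $\cT$ acts as $L^2(\mathbb B/\ell)\oplus\mathfrak K$. We extend $\cT$ and $\cT_0$ by zero to $L^2(\rr^3)\oplus\mathfrak K$ and put $\cV=\cT-\cT_0$ and $\sR=(\cT-\zeta)^{-1}$. Define
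\[
\|v\|_\delta=\inf\big\{\|\jX^\delta v_1\|+\|v_2\|_{H^{-n}}:\ v=v_1+v_2,\ v_2\in C_c^\infty(E)\big\}.
\]
We claim that for $v,v'\in L^2(\rr^3)$
\begin{equation}\label{pert}
\begin{gathered}
\|\cV v\|\le c\ell^{1/4}\|v\|_{1/4},\qquad\|(\cV-\ell\cT_1)v\|\le c\ell^{5/4}\|v\|_{5/4},\\
|\langle v',(\cV-\ell\cT_1-\ell^2\cT_2)v\rangle|\le c\ell^{5/2}\|v'\|_{5/4}\|v\|_{5/4}.
\end{gathered}
\end{equation}
On $\rr^3\times\rr^3$, the three kernels are bounded by $c(\ell\varrho)^\delta\mathsf k$ with $\delta=1/4$, $5/4$ and $5/2$. Inside the ball this is \eqref{kernel}, and outside it holds because $\ell\varrho$ is bounded below. For $v_1$ we then use \eqref{schur}. For $v_2$ we use that the kernels vanish unless the other variable lies in $x<0$, where all their derivatives in the variable in $E$ satisfy the same bounds.

It remains to bound the component of $\cT v$ in $\mathfrak K$. On the part of $v$ supported in $\mathbb B/2\ell$, Lemma \ref{smoothing}(1) with $O=\mathbb B$ bounds it by $c\ell^{3/2}(\|v_1\|_{L^1(\mathbb B/2\ell)}+\|v_2\|_{H^{-n}})$. On the remaining part we use $\|\cT\|\le1$. Both contributions are $O(\ell^\delta\|v\|_\delta)$ for $0\le\delta<3/2$. This proves \eqref{pert}. In particular, Lemma \ref{smoothing}(2) holds uniformly in $\ell$.

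Let $u,u'\in C_c^\infty(E)$ have $H^{-n}$ norm at most $1$. Take $\zeta=is$, and put $\Psi=s\sR_0u$ and $\Psi'=s\sR_0^*u'$. Since $\cT$ is off-diagonal, $\langle u',F_su\rangle=\langle u',(1+\zeta\sR)u\rangle$. Let $F^0_s$ be the flat counterpart of $F_s$. The resolvent identity gives
\[
s\langle u',(F_s-F^0_s)u\rangle=-i\langle\Psi',\cV\Psi\rangle+i\langle\cV\Psi',\sR\cV\Psi\rangle .
\]
We use \eqref{flat1}, \eqref{flat2}, \eqref{pert} and $\|\sR\|\le1/s$. We also use that the pairings of $u'$ and $u$ through $\cV$ and $\cT_j$ vanish. This yields
\begin{align*}
\langle\Psi',\cV\Psi\rangle&=\ell\langle\Psi',\cT_1\Psi\rangle+\ell^2\langle\Psi',\cT_2\Psi\rangle+O(\ell^{5/2}\nu\mu^{2b}),\\
\langle\cV\Psi',\sR\cV\Psi\rangle&=\ell^2\langle\cT_1\Psi',\sR\cT_1\Psi\rangle+O(\ell^{9/4}\mu^{2b}/s).
\end{align*}
From $\sR-\sR_0=-\sR\cV\sR_0$ we get in the same way
\[
|\langle\cT_1\Psi',(\sR-\sR_0)\cT_1\Psi\rangle|\le c\,s^{-1}\mu^{-4}\min(1,\ell^{1/4}\mu/s).
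\]
We integrate against $m(s)\,ds$ over $s\ge\ell^3$. The first two errors contribute $O(\ell^{9/4}|\log\ell|^{2b+1})$. The last one, multiplied by $\ell^2$, contributes $O(\ell^2|\log\ell|^{-3})$, as one sees by splitting the integral at $s=\ell^{1/8}$. By Lemma \ref{smoothing}(2), the range $s\le\ell^3$ in \eqref{intrep} contributes $O(\ell^3)$. Therefore
\begin{equation}\label{final}
\langle u',h(C_A)u\rangle=E_0+\ell E_1+\ell^2E_2+O(\ell^2|\log\ell|^{-3}),
\end{equation}
where $E_0$ is the flat value and
\begin{align*}
E_1&=-i\int_0^\infty\langle\Psi',\cT_1\Psi\rangle\,m\,ds,\\
E_2&=i\int_0^\infty\big(\langle\cT_1\Psi',\sR_0\cT_1\Psi\rangle-\langle\Psi',\cT_2\Psi\rangle\big)\,m\,ds .
\end{align*}
Here we have restored the range $s\le\ell^3$ in $E_1$ and $E_2$. This costs at most the stated error, because $|\langle\Psi',\cT_j\Psi\rangle|\le c\nu\mu^{2b}$ and $|\langle\cT_1\Psi',\sR_0\cT_1\Psi\rangle|\le cs^{-1}\mu^{-4}$.

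\subsection{End of the proof}
Since $n$ is arbitrary, the forms $E_j$ have smooth kernels, and \eqref{final} is an expansion of the rescaled kernel of $h(C_A)$ in $C^\infty_{\rm loc}$ of $\{x,x'>0\}$. The coefficient $E_j$ is a universal polynomial of weight $j$ in the Taylor coefficients of the metric.

The rescaled Weyl operator depends smoothly on $\ell\ge0$, and its $j$-th Taylor coefficient in $\ell$ has weight $j$. Any compact subset of $\{x>|t|\}$ lies, for small $\ell$, in the domain of dependence of a compact subset of $\{t=0,\,x>0\}$. By the energy estimates for the Cauchy problem, the bisolution, and hence $\mathsf j$, has an expansion of the same form on such compact sets. The constants depend only on those in \eqref{kernel} and in Lemma \ref{smoothing}(1), so they are uniform in $y_0$. This proves the expansion in Proposition \ref{expansion}(2).

The current does not depend on the frame. To identify the coefficients at a given $y_0$ and $e$, we may therefore take $e_1(y_0)=e$, and $(e_0,e_1)$ parallel along the radial geodesics of $\p A$ from $y_0$. The chart is then a Fermi chart. The Taylor coefficients of the metric of orders one and two are universal polynomials of the same weight in ${\rm II}$, $\nabla{\rm II}$ and the Riemann tensor. This completes the proof of (2).

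For (3), extend the family of slices, locally in the parameter, to a smooth family of Cauchy surfaces, and identify these smoothly with a fixed one. The covariance is then strongly continuous in the parameter, and so is $h(C_A)$. The constants in \eqref{kernel} and in Lemma \ref{smoothing}(1) are locally uniform, because they come from restricting fixed smooth functions to smoothly varying hypersurfaces. Hence the remainder is uniform, and the kernels of $h(C_A)$ are bounded in $C^\infty_{\rm loc}$ in the interior of $A$. By the Arzel\`a--Ascoli theorem they depend continuously on the parameter in that topology. So does $\mathsf j$.\qed

\end{document}
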